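\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\cl}[2]{\langle #1 ; #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}

\title{Tolerating $k$ Short-Circuit Faults Requires $k^{6/5}$ Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Boolean circuits in which an adversary may short-circuit up to $k$
gates, forcing each of them to output one of its inputs. In 1994, Kleitman,
Leighton and Ma asked how many gates are needed to compute the AND of two bits
in spite of these faults. They proved a lower bound of
$\Omega(k\log k/\log\log k)$ and an upper bound of $O(k^{\log_2 3})$, leaving
open whether nearly linear size is possible.

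We show that it is not. Every circuit that tolerates $k$ short-circuit faults,
and computes anything other than a constant or a literal, has at least
$k^{6/5}$ gates. The gates may be of any type and fan-in, and the bound adds up
over distinct outputs. We deduce lower bounds for random faults and for sorting
networks with destructive faults. We do not determine the optimal exponent,
which now lies between $6/5$ and $\log_2 3$.

The proof measures the distance between two gates by the number of faults
needed to carry an error from one to the other. Using a system of coalescing
particles, we show that a ball of radius $t$ for this distance either reaches a
gate where an error can start or contains at least $t^{6/5}$ gates.
\end{abstract}

\section{Introduction}
The problem of building reliable circuits from unreliable parts goes back to
von Neumann~\cite{vN} and to Moore and Shannon~\cite{MS}. In von Neumann's
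model a faulty gate outputs the wrong bit, so no circuit survives a fault at
its last gate. Kleitman, Leighton and Ma~\cite{KLM} introduced the
\emph{short-circuit} model, in which a faulty gate outputs one of its inputs.
An AND gate whose inputs agree is then correct even when it is faulty, and this
makes it possible to withstand faults placed by an adversary. We say a circuit
is \emph{$k$-fault-tolerant} if it is correct whenever at most $k$ of its gates
are faulty.

Kleitman et al.\ showed that a circuit with $S$ AND and OR gates can be made
$k$-fault-tolerant using $O(kS+k^{\log_2 3})$ gates. The second term appears
even for the AND of two bits. The three-gate circuit
$(x\wedge y)\wedge(x\wedge y)$ tolerates one fault, and substituting it for
every gate of an AND circuit triples the size while doubling the number of
faults needed to cause an error. In the other direction, they proved that
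$\Omega(k\log k/\log\log k)$ gates are necessary, even if the gates are
arbitrary functions of arbitrarily many inputs. They singled out the size of
the smallest $k$-fault-tolerant circuit for $x\wedge y$ as a central open
question.

Later work on short-circuit faults has concentrated on an adversary who may
corrupt a constant fraction of the gates on every path. Kalai, Lewko and
Rao~\cite{KLR} protected formulas against this adversary, Braverman et
al.~\cite{BEGY} studied the largest fraction that formulas can tolerate, and
Efremenko et al.~\cite{EHK} treated general circuits. For the original
question, to our knowledge, neither bound of~\cite{KLM} has been improved. In
particular, those bounds leave open whether $k^{1+o(1)}$ gates suffice.

\textbf{\underline{Our Main Result}.  }We prove that they do not. Call a
Boolean function \emph{nontrivial} if it is not a constant, a variable or a
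negated variable. We show that a $k$-fault-tolerant circuit computing $m$
distinct nontrivial functions has at least $mk^{6/5}$ gates
(Theorem~\ref{main}). As in~\cite{KLM}, there is no restriction on the types of
the gates, their fan-in or their fan-out. Thus the term $k^{\log_2 3}$ above
cannot be replaced by a nearly linear one. We also show that under random
faults, error probability $\epsilon$ requires $\Omega(\log^{6/5}(1/\epsilon))$
gates of bounded fan-in, and that sorting $n$ items in spite of $k$ destructive
faults requires $\Omega(nk^{6/5})$ comparators.

Our result falls short of the tight bound that Kleitman et al.\ asked for. For
circuits of AND gates the optimal size is $k^{\alpha+o(1)}$ for a constant
$\alpha$ with $6/5\leq\alpha\leq\log_2 3$ (Corollary~\ref{exponent}), and the
value of $\alpha$ remains open.

\textbf{\underline{The Infection Distance}.  }Near the output of a
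fault-tolerant circuit, a wrong value spreads like an infection. It passes
through a gate for free if all inputs of the gate are wrong, and at the price
of one fault if at least one input is wrong. These two rules define an
asymmetric distance on any directed acyclic graph. Most of the paper concerns
this distance alone. We prove that every ball of radius $t$ that contains no
source of the graph has at least $t^{6/5}$ nodes (Theorem~\ref{growth}).

\textbf{\underline{Techniques}.  }To infect the center of a ball, it is enough
to infect the whole boundary of the ball. We look for a cheap way to do this
from a single node. We put a particle on each boundary node, grow a ball around
each particle, and merge two particles when their balls meet. If the particles
merge quickly, then the center is cheaper to infect than the radius of the ball
allows. If they merge slowly, then there are several disjoint balls just
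outside the boundary, and each of them is large by induction. We start the
process at a radius beyond which the graph is thin at every scale, and this
rules out the second case.

Growing balls until they collide is the idea behind the Steiner tree algorithms
of Agrawal, Klein and Ravi~\cite{AKR} and of Goemans and Williamson~\cite{GW}.
Since our distance is asymmetric, a merged particle must start again from
radius zero, and we have to control the volume lost in these restarts. The
starting radius is chosen as in Riesz's rising sun lemma~\cite{Riesz}.

\section{Short-Circuit Faults and the Infection Distance}\label{sec::prelim}
We first fix the circuit model. A \emph{circuit} is a finite directed acyclic
graph. Its nodes of in-degree zero are labeled by variables, negated variables
or constants, and they never fail. Every other node is a \emph{gate} and is
labeled by an arbitrary Boolean function of its predecessors. Some nodes are
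designated as outputs. The function \emph{computed} by a node is its value, as
a function of the variables, when there are no faults. A \emph{faulty} gate
ignores its label and copies the value of one of its predecessors.

\begin{Definition}[\cite{KLM}]
A circuit is $k$-fault-tolerant if every output takes its fault-free value for
every assignment to the variables, every set of at most $k$ faulty gates, and
every choice of the predecessors that these gates copy.
\end{Definition}

Next we define the distance. Let $G$ be any finite directed acyclic graph. The
\emph{parents} of a node are its in-neighbors. A node with no parent is a
\emph{source}, and all other nodes are \emph{inner}. We write $u\preceq v$ if
there is a directed path, possibly of length zero, from $u$ to $v$.

\begin{Definition}\label{infect}
Let $P$ be a set of nodes and $F$ a set of inner nodes. The infected set
$\cl{P}{F}$ is the smallest set $S\supseteq P$ with the following properties.
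\begin{enumerate}
\item If all parents of an inner node $g$ lie in $S$, then $g\in S$.
\item If some parent of a node $g\in F$ lies in $S$, then $g\in S$.
\end{enumerate}
The infection distance $d(u,v)$ is the least size of a set $F$ with
$v\in\cl{\{u\}}{F}$, or $\infty$ if there is no such set.
\end{Definition}

\noindent For an integer $r\geq 1$, the \emph{ball} of radius $r$ around $v$ is
\[ B(v,r)=\{u : d(u,v)<r\}. \]
It contains $v$, since $d(v,v)=0$. A ball is \emph{source-free} if it contains
no source. The \emph{boundary} $\partial U$ of a set $U$ consists of the nodes
outside $U$ that are parents of nodes in $U$. We will use the following
elementary facts.

\begin{Lemma}\label{basic}
The infection distance has the following properties.
\begin{enumerate}
\item[(a)] $d(u,v)\leq d(u,w)+d(w,v)$ for all $u,v,w$.
\item[(b)] If $d(u,v)<\infty$ then $u\preceq v$. Moreover, if $F$ attains
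$d(u,v)$ and $S=\cl{\{u\}}{F}$, then every node of $F$ lies in $S$, has a
parent in $S$, and is a proper descendant of $u$.
\item[(c)] If $B(v,r)$ is source-free, then $\partial B(v,r)$ is a nonempty
subset of $B(v,r+1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $w\in\cl{\{u\}}{F}$ and $v\in\cl{\{w\}}{F'}$, then $\cl{\{u\}}{F\cup F'}$
contains $w$ and hence contains $v$. This gives (a). For (b), the set $S$ is
built from $\{u\}$ by adding nodes one at a time, and each added node has a
parent that is already present. So every node of $S\setminus\{u\}$ has a parent
in $S$ and is a proper descendant of $u$. Deleting from $F$ the nodes outside
$S\setminus\{u\}$ does not change $S$, so a smallest $F$ has no such nodes. For
(c), follow parents from $v$ until a source is reached. This path leaves
$B(v,r)$, so the boundary is nonempty. If $p$ is a parent of $g\in B(v,r)$,
then $d(p,g)\leq 1$, and (a) gives $d(p,v)\leq r$.
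\end{proof}

\section{Coalescing Particles Give Cheap Infections or Large Balls}
\label{sec::particles}
Throughout this section we fix a node $v$ and integers $1\leq s<t$ such that
$B(v,t)$ is source-free. Let $U=B(v,s)$ and $h=t-s$. A \emph{particle} is a pair
$(p,a)$, where the node $p$ is its \emph{position} and the integer $a\geq 0$ is
its \emph{age}. The following process moves particles backward through $G$ and
records \emph{links} along which an infection can later travel forward. When
several moves are available, any one of them may be chosen.

\vspace{.1in}
\noindent {\bf The Coalescing Process}

\vspace{.05in}
\noindent {\tt Put a particle of age 0 on each node of $\partial U$. In rounds
$\tau=1,\ldots,h$:}
\begin{itemize}
\item Apply the following two moves until neither is possible.
\begin{itemize}
\item \emph{Absorb.} If a particle $(p,a)$ and a node $z\in U$ satisfy
$d(z,p)\leq a$, remove the particle and record the link $z\to p$.
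\item \emph{Merge.} If two particles $(p,a)$, $(p',a')$ and a node $w$ satisfy
$d(w,p)\leq a$ and $d(w,p')\leq a'$, replace both particles by the new particle
$(w,0)$ and record the links $w\to p$ and $w\to p'$.
\end{itemize}
\item Increase the age of every remaining particle by one.
\end{itemize}

\noindent Each move lowers the number of particles by one, so every round
terminates. Let $N_\tau$ be the number of particles after round $\tau$. Then
$N_1\geq N_2\geq\cdots\geq N_h$. We first show that the particles own disjoint
balls close to $U$.

\begin{Lemma}\label{disjoint}
After round $\tau$, the balls $B(p,a)$ of the particles $(p,a)$ are pairwise
disjoint subsets of $B(v,s+\tau)\setminus U$. They are source-free, and their
radii satisfy $1\leq a\leq\tau$.
\end{Lemma}

\begin{proof}
Just before the ages are increased, the sets $\{u: d(u,p)\leq a\}$ are disjoint
from $U$ and from each other, because no move is possible. After the increase,
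these sets are the balls $B(p,a)$, and $1\leq a\leq \tau$.

We claim that every particle satisfies $d(p,v)+a\leq s+\tau$ after round
$\tau$. For $\tau=0$ this is Lemma~\ref{basic}(c). A merge preserves the bound,
since the new particle $(w,0)$ has $d(w,v)\leq d(w,p)+d(p,v)\leq a+d(p,v)$.
Increasing the ages adds one to the left side, which proves the claim. By the
triangle inequality, $B(p,a)\subseteq B(v,s+\tau)\subseteq B(v,t)$, and the
last ball is source-free.
\end{proof}

Next we show that the links give a way to infect $v$. The process can therefore
reach a single particle only after it has accumulated a large total age.

\begin{Lemma}\label{cost}
We have $N_\tau\geq 1$ for all $1\leq\tau\leq h$. If $N_\tau=1$, then
$N_1+\cdots+N_{\tau-1}\geq s$.
\end{Lemma}

\begin{proof}
For each link $z\to p$ recorded in the first $\tau$ rounds, choose a set
attaining $d(z,p)$, and let $F$ be the union of these sets. There is one link
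for each removed particle, and its set has size at most the age of that
particle when it was removed. Particles are created with age zero, and round
$\sigma$ adds $N_\sigma$ to the total age. Hence
\[ |F|\leq N_1+\cdots+N_{\tau-1}. \]
Let $P$ be the set of positions after round $\tau$, and let $S=\cl{P}{F}$. For
every link $z\to p$, we have $z\preceq p$, and $z\in S$ implies $p\in S$.

We show that $U\cup\partial U\subseteq S$ by induction along a topological
order of $G$. A node of $U$ is inner, and its parents are earlier nodes of
$U\cup\partial U$, so it lies in $S$ by the first rule of
Definition~\ref{infect}. Now let $x\in\partial U$, and follow the particle that
started at $x$ through its successive merges. This gives a chain of links,
possibly empty, that ends at $x$ and begins either at a node of $P$ or at a
node $z\in U$. In the first case $x\in S$. In the second case $z\preceq x$, and
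$z\neq x$ because $x\notin U$. So $z$ is earlier than $x$ and lies in $S$ by
induction, and again $x\in S$.

In particular $v\in S$. Since $\cl{\emptyset}{F}=\emptyset$, the set $P$ is
nonempty. If $P=\{w\}$, then $d(w,v)\leq|F|$. On the other hand $w\notin U$ by
Lemma~\ref{disjoint}, so $d(w,v)\geq s$.
\end{proof}

Finally, we bound the age that is lost in merges. For $m\geq 2$, define
\[ T_m=|\{1\leq\tau\leq h : N_\tau\geq m\}|
\qquad\text{and}\qquad
\overline{T}_m=\frac1m\sum_{j=m+1}^{2m}T_j. \]
Thus $T_m$ is the last round that ends with at least $m$ particles, or zero if
there is no such round. The sequence $T_m$ is nonincreasing and eventually
zero, and $\overline{T}_m\leq T_m$.

\begin{Lemma}\label{ages}
If $T_m\geq 1$, then after round $T_m$ the $m$ oldest particles have average
age at least $T_m-\overline{T}_m$.
\end{Lemma}

\begin{proof}
Let $N\geq m$ be the number of particles after round $T_m$, and let
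$a_1\geq\cdots\geq a_N$ be their ages. We claim that
\[ a_{2m+1-j}\geq T_m-T_j \qquad\text{for } m<j\leq 2m. \]
This is clear if $T_j=T_m$. Otherwise $T_j+1\leq T_m$, and round $T_j+1$ ends
with at most $j-1$ particles. Between the end of that round and the end of
round $T_m$ there are therefore at most $j-1-N$ merges, and each creates one
new particle. So at least $N-(j-1-N)\geq 2m+1-j$ of our $N$ particles were
already present at the end of round $T_j+1$. They had age at least one then, so
they have age at least $T_m-T_j$ after round $T_m$. This proves the claim, and
the lemma follows by averaging over $j$.
\end{proof}

\section{Source-Free Balls Grow Superlinearly}\label{sec::growth}
We now combine the three lemmas of Section~\ref{sec::particles} to prove the
following theorem.

\begin{theorem}\label{growth}
Let $v$ be a node of a finite directed acyclic graph and let $t\geq 1$ be an
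integer. If $B(v,t)$ is source-free, then $|B(v,t)|\geq t^{6/5}$.
\end{theorem}

\noindent The proof leads to a system of inequalities for the times $T_m$. The
next lemma bounds its solutions, and is proved in
Appendix~\ref{appendix::sequence}.

\begin{Lemma}\label{sequence}
Let $z_2\geq z_3\geq\cdots\geq 0$ be a sequence that is eventually zero, and
let $\overline{z}_m=\frac1m\sum_{j=m+1}^{2m}z_j$. Suppose that
\begin{equation}\label{eq::z}
(z_m-\overline{z}_m)^{6/5}\leq\frac{2}{m}\,z_m\qquad\text{for all } m\geq 2.
\end{equation}
Then $\overline{z}_2\leq 0.28$ and $2z_2+\sum_{m\geq3}z_m\leq 5.2$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{growth}]
We use strong induction on $t$, for all nodes $v$ at once.

\textbf{Base case.} For $t=1$ the ball contains $v$.

\textbf{Inductive Step.} Let $t\geq 2$ and assume the theorem for all smaller
radii. Write $V(r)=|B(v,r)|$. If $t=3$, then $V(2)\geq 2^{6/5}>2$ by induction,
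and Lemma~\ref{basic}(c) gives $V(3)\geq V(2)+1\geq 4>3^{6/5}$. So we may
assume $t\neq 3$. Then $s_0=\lceil t/2\rceil$ satisfies
$t/2\leq s_0\leq 3t/5$. Suppose for a contradiction that $V(t)<t^{6/5}$.

We begin by choosing the radius at which the process starts. Let
\[ K=\frac54\,t^{1/5}, \]
and let $s$ maximize $V(r)-Kr$ over the integers $s_0\leq r\leq t$. Put
$h=t-s$. By the choice of $s$,
\begin{equation}\label{eq::thin}
V(s+\tau)-V(s)\leq K\tau\qquad\text{for } 0\leq\tau\leq h.
\end{equation}
The choice of $s$ and the induction hypothesis also give
$V(s)\geq s_0^{6/5}+K(s-s_0)$. Hence
\[ V(t)-V(s)<t^{6/5}-s_0^{6/5}-K(s-s_0)=K\bigl(t\,\varphi(s_0/t)-s\bigr),
\quad\text{where }\varphi(x)=x+\tfrac45\bigl(1-x^{6/5}\bigr). \]
The function $\varphi$ is increasing on $[0,1]$. Since
$(3/5)^6>0.04665>(13/24)^5$, we have $(3/5)^{6/5}>13/24$ and so
$\varphi(3/5)<29/30$. Therefore
\begin{equation}\label{eq::room}
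V(t)-V(s)<K\Bigl(h-\frac{t}{30}\Bigr).
\end{equation}
The left side is nonnegative, so $h>0$ and we may run the coalescing process
with this $s$.

Let $m\geq 2$ and suppose $T_m\geq 1$. By Lemma~\ref{disjoint}, the particles
after round $T_m$ own disjoint source-free balls inside
$B(v,s+T_m)\setminus B(v,s)$. Their radii are at most $h<t$, so by induction
the ball of a particle of age $a$ has at least $a^{6/5}$ nodes. Summing over
the $m$ oldest particles, and using Lemma~\ref{ages} and the convexity of
$a\mapsto a^{6/5}$, we obtain
\begin{equation}\label{eq::volume}
m\,(T_m-\overline{T}_m)^{6/5}\leq V(s+T_m)-V(s).
\end{equation}
This also holds when $T_m=0$. We now measure time in units of
\[ \ell=(K/2)^5=(5/8)^5\,t, \]
and set $z_m=T_m/\ell$. Since $\ell^{6/5}=K\ell/2$, inequalities
(\ref{eq::thin}) and (\ref{eq::volume}) give (\ref{eq::z}). So
Lemma~\ref{sequence} applies. There are two cases.

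First, suppose $T_2=h$, so that at least two particles survive all of the
rounds. Let $y=z_2-\overline{z}_2\geq 0$. We have
$t/30=(8/5)^5\ell/30>0.349\,\ell$. Combining (\ref{eq::volume}) for $m=2$ with
(\ref{eq::room}), and dividing by $K\ell$, gives
\[ y^{6/5}<z_2-0.349\leq y+0.28-0.349=y-0.069. \]
However, the maximum of $y-y^{6/5}$ over $y\geq 0$ is attained at $y=(5/6)^5$
and equals $5^5/6^6<0.067$. This is a contradiction.

Otherwise $T_2<h$, and round $T_2+1$ ends with fewer than two particles. By
Lemma~\ref{cost} it ends with exactly one, and
\[ s\leq\sum_{\tau=1}^{T_2}N_\tau=2T_2+\sum_{m\geq3}T_m\leq 5.2\,\ell
=\frac{16250}{32768}\,t<\frac t2. \]
This contradicts $s\geq s_0\geq t/2$, and completes the induction.
\end{proof}

\section{Fault-Tolerant Circuits Have at Least $k^{6/5}$ Gates}
\label{sec::circuits}
We now return to circuits and use Theorem~\ref{growth} to prove our main
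result.

\begin{theorem}\label{main}
Let $k\geq 1$. If the outputs of a $k$-fault-tolerant circuit compute $m$
distinct nontrivial functions, then the circuit has at least $mk^{6/5}$ gates.
\end{theorem}

\noindent For circuits made of AND gates the optimal size follows a power law,
so we obtain the following corollary. Its short proof is in
Appendix~\ref{appendix::exponent}.

\begin{Corollary}\label{exponent}
There is a constant $\alpha$ with $6/5\leq\alpha\leq\log_2 3$ such that the
smallest $k$-fault-tolerant circuit for $x\wedge y$ built from $x$, $y$ and
two-input AND gates has $k^{\alpha+o(1)}$ gates.
\end{Corollary}

A general gate need not pass on a wrong value when all of its inputs are wrong.
We get around this by keeping only the gates that compute the same function as
the output.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $v$ be an output that computes a nontrivial function $f$. We will show that
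at least $k^{6/5}$ gates compute $f$. Since each gate computes only one
function, the theorem follows.

Every node that computes $f$ is a gate, because $f$ is nontrivial. Define a
graph $G$ on these gates as follows. If all predecessors of such a gate also
compute $f$, then they are its parents in $G$. Otherwise we delete all of its
incoming edges, so that it is a source of $G$. The label of every inner node
$g$ of $G$ satisfies
\begin{equation}\label{eq::agree}
g(0,\ldots,0)=0\qquad\text{and}\qquad g(1,\ldots,1)=1,
\end{equation}
because $g$ and all of its predecessors compute $f$, and $f$ takes both values.

We claim that the ball $B(v,k)$ of $G$ is source-free. Suppose instead that a
source $u$ has $d(u,v)\leq k-1$. Let $F$ attain this distance and let
$S=\cl{\{u\}}{F}$. In the circuit, $u$ has a predecessor $q$ that does not
compute $f$. Fix an assignment on which $f$ has some value $b$ and $q$ has the
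value $1-b$. Make $u$ faulty and let it copy $q$. Make each gate of $F$ faulty
and let it copy a parent in $S$, which exists by Lemma~\ref{basic}(b). This
uses at most $k$ faults.

Every faulty gate is $u$ or a descendant of $u$, so the value of $q$ is
unchanged and $u$ takes the value $1-b$. By induction along a topological
order, every other node $g\in S$ takes the value $1-b$ as well. Indeed, if
$g\in F$ then it copies an earlier node of $S$. If $g\notin F$ then it is inner
and all of its predecessors lie in $S$, so (\ref{eq::agree}) applies. Since
$v\in S$, the output is wrong, which is a contradiction. This proves the claim,
and Theorem~\ref{growth} shows that $G$ has at least $k^{6/5}$ nodes.
\end{proof}

\section{The Bound Extends to Random Faults and Sorting Networks}
\label{sec::extensions}
Suppose now that each gate is faulty independently with probability $p$, and
that a faulty gate copies an independent, uniformly random predecessor. Other
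faults could interfere with the first step of the attack in
Section~\ref{sec::circuits}, so we define the graph $G$ by error probabilities
instead.

\begin{theorem}\label{random}
Fix $0<p\leq 1/2$ and $r\geq 2$. Suppose that a circuit has fan-in at most $r$,
and that on every assignment its output agrees with a nontrivial function $f$
with probability at least $1-\epsilon$. Then the circuit has
$\Omega(\log^{6/5}(1/\epsilon))$ gates as $\epsilon\to0$, where the implied
constant depends only on $p$ and $r$.
\end{theorem}

\begin{proof}
Let $\eta=1/(4r)$ and assume $\epsilon<\eta$. Call a node \emph{good} if, on
every assignment, it differs from $f$ with probability less than $\eta$. The
output $v$ is good, and every good node is a gate because $f$ is nontrivial.
Define $G$ on the good gates. A good gate keeps its incoming edges if all of
its predecessors are good, and it is a source otherwise.

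Let $g$ be an inner node, let $b\in\{0,1\}$, and take an assignment with $f=b$.
With probability at least $(1-r\eta)(1-p)\geq 3/8>\eta$, all predecessors of
$g$ have the value $b$ and $g$ is not faulty. Since $g$ is good,
$g(b,\ldots,b)=b$. Thus an inner node whose predecessors agree takes their
common value, whether or not it is faulty.

Let $u$ be a source with $d(u,v)<\infty$, let $F$ attain this distance, and let
$S=\cl{\{u\}}{F}$. On some assignment, some predecessor $q$ of $u$ differs from
$f$ with probability at least $\eta$. This event depends only on the faults at
$q$ and its ancestors, which include neither $u$ nor any node of $F$.
Independently of it, with probability at least $(p/r)^{1+|F|}$, the gate $u$
copies $q$ and every gate of $F$ copies a parent in $S$. When both events
occur, every node of $S$ is wrong, by the same induction as in the proof of
Theorem~\ref{main}. Hence $\epsilon\geq\eta\,(p/r)^{1+d(u,v)}$, and every
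source satisfies
\[ d(u,v)\geq\frac{\log(\eta/\epsilon)}{\log(r/p)}-1. \]
The result now follows from Theorem~\ref{growth}.
\end{proof}

Finally, we consider sorting networks with the \emph{destructive} faults of
Assaf and Upfal~\cite{AU}. Such a network consists of comparators and of
fault-free replicators that copy items, and it must deliver the sorted list in
$n$ designated registers. Each of the two outputs of a faulty comparator may be
either of its inputs. Leighton and Ma~\cite{LM} proved that
$\Omega(kn\log n)$ comparators are needed to tolerate $k$ worst-case faults,
and that this is tight for $k=O(\log n)$. The following bound is stronger once
$k/\log^5 n\to\infty$.

\begin{Corollary}\label{sorting}
A network that sorts $n\geq 2$ items in spite of any $k$ or fewer destructive
faults has at least $\frac12 nk^{6/5}$ comparators.
\end{Corollary}

\begin{proof}
On inputs from $\{0,1\}^n$, each comparator is a pair of gates, one AND and one
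OR, and replicators provide fan-out. Any $k$ short-circuit faults in this
circuit can be realized by at most $k$ faulty comparators, so the circuit is
$k$-fault-tolerant. Its outputs compute the $n$ nonconstant threshold
functions $[x_1+\cdots+x_n\geq i]$, which are distinct and nontrivial. By
Theorem~\ref{main} it has at least $nk^{6/5}$ gates.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AKR}
A.~Agrawal, P.~Klein, and R.~Ravi.
\newblock When trees collide: An approximation algorithm for the generalized
  {S}teiner problem on networks.
\newblock {\em SIAM Journal on Computing}, 24:440--456, 1995.

\bibitem{AU}
S.~Assaf and E.~Upfal.
\newblock Fault tolerant sorting networks.
\newblock {\em SIAM Journal on Discrete Mathematics}, 4:472--480, 1991.

\bibitem{BEGY}
M.~Braverman, K.~Efremenko, R.~Gelles, and M.~A. Yitayew.
\newblock Optimal short-circuit resilient formulas.
\newblock {\em arXiv:1807.05014}, 2018.

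\bibitem{EHK}
K.~Efremenko, B.~Haeupler, Y.~T. Kalai, P.~Kamath, G.~Kol, N.~Resch, and
  R.~R. Saxena.
\newblock Circuits resilient to short-circuit errors.
\newblock In {\em Proceedings of the 54th ACM Symposium on Theory of
  Computing}, 2022.

\bibitem{GW}
M.~X. Goemans and D.~P. Williamson.
\newblock A general approximation technique for constrained forest problems.
\newblock {\em SIAM Journal on Computing}, 24:296--317, 1995.

\bibitem{KLR}
Y.~T. Kalai, A.~Lewko, and A.~Rao.
\newblock Formulas resilient to short-circuit errors.
\newblock In {\em Proceedings of the 53rd IEEE Symposium on Foundations of
  Computer Science}, 2012.

\bibitem{KLM}
D.~Kleitman, T.~Leighton, and Y.~Ma.
\newblock On the design of reliable {B}oolean circuits that contain partially
  unreliable gates.
\newblock {\em Journal of Computer and System Sciences}, 55:385--401, 1997.
\newblock Preliminary version in FOCS '94.

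\bibitem{LM}
T.~Leighton and Y.~Ma.
\newblock Tight bounds on the size of fault-tolerant merging and sorting
  networks with destructive faults.
\newblock {\em SIAM Journal on Computing}, 29:258--273, 1999.

\bibitem{MS}
E.~F. Moore and C.~E. Shannon.
\newblock Reliable circuits using less reliable relays.
\newblock {\em Journal of the Franklin Institute}, 262:191--208 and 281--297,
  1956.

\bibitem{Riesz}
F.~Riesz.
\newblock Sur un th\'eor\`eme de maximum de {MM}.\ {H}ardy et {L}ittlewood.
\newblock {\em Journal of the London Mathematical Society}, 7:10--13, 1932.

\bibitem{vN}
J.~von Neumann.
\newblock Probabilistic logics and the synthesis of reliable organisms from
  unreliable components.
\newblock In {\em Automata Studies}, pages 43--98. Princeton University Press,
  1956.

\end{thebibliography}

\appendix
\section{Appendix}
\subsection{Bounding the Coalescence Times}\label{appendix::sequence}
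Here we prove Lemma~\ref{sequence}. We repeatedly use the following
implication, for $b>0$ and $0<\theta<1$:
\begin{equation}\label{eq::step}
\overline{z}_m\leq\theta b\quad\text{and}\quad b(1-\theta)^6\geq(2/m)^5
\qquad\Longrightarrow\qquad z_m\leq b.
\end{equation}
To see this, suppose $z_m>b$. Then $z_m-\overline{z}_m>(1-\theta)z_m$, and the
fifth power of (\ref{eq::z}) gives $(1-\theta)^6z_m^6<(2/m)^5z_m^5$. So
$(1-\theta)^6z_m<(2/m)^5\leq(1-\theta)^6b$, which is a contradiction.

First we show by downward induction that $z_m\leq 180/m^5$ for all $m\geq 2$.
This holds for large $m$, where $z_m=0$. If it holds for all $j>m$, then
\[ \overline{z}_m\leq\frac{180}{m}\int_m^\infty\frac{dx}{x^5}
=\frac14\cdot\frac{180}{m^5}. \]
Since $180\,(3/4)^6=131220/4096>32$, we may apply (\ref{eq::step}) with
$b=180/m^5$ and $\theta=1/4$, which completes the induction. In particular,
\[ z_5\leq0.0576,\qquad z_6\leq0.0232,\qquad z_7\leq0.0108,\qquad
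z_8\leq0.0055, \]
and
\[ \sum_{m\geq5}z_m\leq\frac{180}{5^5}+180\int_5^\infty\frac{dx}{x^5}=0.1296. \]

Next we improve the bounds for $m=4,3,2$, in this order. Each row of the table
checks the two hypotheses of (\ref{eq::step}), using the bounds already
obtained, and so proves $z_m\leq b$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c|c|c|c}
$m$ & upper bound on $\overline{z}_m$ & $b$ & $\theta$ & $\theta b$
& $b(1-\theta)^6$ & $(2/m)^5$\\
\hline
4 & $0.0971/4<0.0243$ & $0.125$ & $1/5$ & $0.025$ & $>0.0327$ & $0.03125$\\
3 & $0.2058/3=0.0686$ & $0.42$ & $1/6$ & $0.07$ & $>0.140$ & $<0.132$\\
2 & $0.545/2=0.2725$ & $2.24$ & $1/8$ & $0.28$ & $>1.005$ & $1$
\end{tabular}
\end{center}
The last row shows that $\overline{z}_2\leq0.28$. Finally,
\[ 2z_2+\sum_{m\geq3}z_m\leq4.48+0.42+0.125+0.1296<5.2. \]
This proves Lemma~\ref{sequence}.

\subsection{The Optimal Size Follows a Power Law}\label{appendix::exponent}
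Here we prove Corollary~\ref{exponent}, using the substitution behind the upper
bound of~\cite{KLM}. Let $A(t)$ be the least number of gates in a
$(t-1)$-fault-tolerant circuit for $x\wedge y$ built from $x$, $y$ and
two-input AND gates. The function $A$ is nondecreasing, and the circuit
$(x\wedge y)\wedge(x\wedge y)$ shows that $A(2)\leq 3$.

We claim that $A(ab)\leq A(a)A(b)$. Take a circuit attaining $A(a)$ and replace
each of its gates by a copy of a circuit attaining $A(b)$. Fix an assignment
and fewer than $ab$ faults. A copy with fewer than $b$ faults outputs the AND
of its two inputs. There are fewer than $a$ other copies. Each of them outputs
the value of one of its two inputs, since if these inputs agree then every gate
of the copy takes their common value. So the whole circuit behaves like the
outer circuit with fewer than $a$ faults, and its output is correct.

Let $\alpha=\inf_{b\geq2}\log A(b)/\log b$. For every $b\geq 2$ the claim gives
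$A(t)\leq A(b)^{\lceil\log_b t\rceil}$, and therefore
$\log A(t)/\log t\to\alpha$. Taking $b=2$ shows that $\alpha\leq\log_2 3$.
Theorem~\ref{main} gives $A(t)\geq(t-1)^{6/5}$, so $\alpha\geq 6/5$.

\end{document}
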